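\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\AC}{\mathsf D}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hTr}{hTr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}

\title[Alvis-Curtis duality for Deligne-Lusztig varieties]{Alvis-Curtis duality for the cohomology groups of Deligne-Lusztig varieties}
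\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the Alvis-Curtis dual of each individual $\ell$-adic cohomology group of the Deligne-Lusztig variety attached to an arbitrary Weyl group element or positive braid. For a variety of dimension $n$, the dual of the part of weight $j$ of $H^i_c$ is the part of weight $j$ of $H^{n+j-i}$ of the variety attached to the reversed braid. This holds for every simple type, every Frobenius morphism and every $q$. As applications, we express the middle cohomology in terms of a smooth compactification, and we bound the Frobenius weights of a unipotent representation by its $a$-invariant.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The alternating sum of the $\ell$-adic cohomology groups of a Deligne-Lusztig variety \cite{DL} has been known since Lusztig's classification of unipotent characters \cite{Lu84}. The individual groups are much less understood, although they are the subject of the geometric form of Brou\'e's conjecture \cite{BM}. Lusztig computed them for Coxeter elements in \cite{Lu76}. Digne, Michel and Rouquier studied them for positive braids in \cite{DMR}, and Bonnaf\'e, Dudas and Rouquier described their behaviour under conjugation and under multiplication by the full twist in \cite{BDR}. For roots of the full twist, see also the recent work of Eteve \cite{E4}.

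Let $G$ be a connected reductive group with a Frobenius morphism $F$, and let $R_w$ be the virtual character of $G^F$ afforded by the variety $X(w)$. One of the basic identities of the theory says that Alvis-Curtis duality sends $R_w$ to $(-1)^{\ell(w)}R_w$. It is natural to ask what this identity means for the cohomology groups themselves. When $w$ is a Coxeter element, Muller proved in \cite{Mu} Corollary 4.1 that the derived Alvis-Curtis functor sends $R\Gamma_c$ to $R\Gamma$. His proof rests on the geometry of the boundary of Coxeter varieties. For general braids the same statement is false, even up to a shift, see Remark \ref{rem:twist}.

Our main result answers the question for all Weyl group elements and all positive braids. The correct statement mixes degrees with Frobenius weights. Assume that the root system of $G$ is irreducible. Let $\bw$ be a word of length $n$ in the simple reflections and let $\bw^*$ be the reversed word, with a small modification in type ${}^3D_4$. Write $\AC$ for the permutation of irreducible representations induced by Alvis-Curtis duality, and use a subscript $j$ for the part of weight $j$. Theorem \ref{thm:main} gives isomorphisms
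\begin{equation}\label{eq:intro-main}
    \AC\bigl(H^i_c(X(\bw),\overline{\mathbb Q}_\ell)_j\bigr) \simeq H^{n+j-i}(X(\bw^*),\overline{\mathbb Q}_\ell)_j \tag{$*$}
\end{equation}
for all $i$ and $j$, compatible with $G^F$ and with the Frobenius. Along the way we show that the Frobenius acts semisimply on these groups. If $\bw$ is a reduced expression of an element of minimal length in its conjugacy class, then $\bw^*$ may be replaced by $\bw$.

The first application of \eqref{eq:intro-main} concerns the middle cohomology. Let $\overline X(\bw)$ be the usual smooth compactification, with boundary divisors $Z_1,\ldots,Z_n$. Corollary \ref{cor:middle} states that
\begin{equation}\label{eq:intro-middle}
    H^n(X(\bw^*)) \simeq \bigoplus_j \AC\, \mathrm{Ker}\Bigl(H^j(\overline X(\bw)) \to \bigoplus_k H^j(Z_k)\Bigr). \tag{$**$}
\end{equation}
The second application is a bound on weights. If $w$ is an element of the Weyl group and if a unipotent representation $\rho$ occurs in $H^i_c(X(w))$ with weight $j$, then Corollary \ref{cor:weights} gives
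\begin{equation}\label{eq:intro-weights}
    i-a_\rho \leq j \leq i, \tag{$***$}
\end{equation}
where $a_\rho$ is Lusztig's invariant. The upper bound is Deligne's. The lower bound does not involve $w$.

The proof, which occupies Sections \ref{sec:traces} to \ref{sec:proof}, computes the cohomology in two ways from a single complex of Soergel bimodules. One computation uses pure sheaves, and its homological degree is the difference between degree and weight. The other uses tilting sheaves, and its homological degree is the degree minus $n$. This pair of descriptions is the Koszul duality of Beilinson-Ginzburg-Soergel \cite{BGS} and Bezrukavnikov-Yun \cite{BY}. We compare the two computations through the categorical trace of Frobenius, which was determined in \cite{E1, Zhu, GRV}, see also \cite{Re}. Koszul duality replaces $q$ by $q^{-1}$, and this is why the word has to be reversed. The comparison produces a permutation of the unipotent representations, which we then identify.

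Some numerical shadows of \eqref{eq:intro-main} were known. Its alternating sum over $i$ follows from Lusztig's formulas in terms of the Hecke algebra. Following Dudas and Malle \cite{DuMa}, Eteve showed in \cite{E2} that the characters coming from tilting sheaves and from intersection cohomology are exchanged by Alvis-Curtis duality. The regrading in \eqref{eq:intro-main} is that of the curious Poincar\'e duality of Hausel and Rodriguez-Villegas \cite{HRV}, see also \cite{Me}. The idea of deducing such a symmetry from Koszul duality was used by Galashin and Lam for Richardson varieties \cite{GL}, and there is an analogous symmetry in link homology \cite{GHM}. We only consider the varieties $X(\bw)$ and coefficients of characteristic zero. Thus we do not recover the part of Muller's theorem which concerns torus coverings or torsion coefficients.

\section{Deligne-Lusztig varieties and unipotent representations}\label{sec:notation}

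Let $G$ be a connected reductive group over $\overline{\mathbb F}_q$, and let $F$ be the Frobenius morphism of an $\mathbb F_q$-structure. Choose an $F$-stable Borel subgroup $B$ containing an $F$-stable maximal torus $T$. We denote by $U$ the unipotent radical of $B$, by $\mathcal B$ the flag variety, by $W$ the Weyl group and by $S$ its set of simple reflections. The morphism $F$ induces an automorphism $\phi$ of the Dynkin diagram, whose order we call $\delta$. All cohomology groups have coefficients in $\Lambda = \overline{\mathbb Q}_\ell$, where $\ell \nmid q$, and we fix an isomorphism $\Lambda \simeq \mathbb C$.

\subsection{Varieties attached to words}

For a word $\bw = (s_1,\ldots,s_n)$ in $S$, put
\begin{equation*}
    \overline X(\bw) \coloneqq \{(x_0,\ldots,x_n) \in \mathcal B^{n+1} \mid \mathrm{pos}(x_{k-1},x_k) \in \{1,s_k\},\ x_n = F(x_0)\},
\end{equation*}
and let $X(\bw)$ be the open subset on which $\mathrm{pos}(x_{k-1},x_k) = s_k$ for all $k$. The variety $\overline X(\bw)$ is smooth and projective of dimension $n$. The complement of $X(\bw)$ is a normal crossings divisor with smooth pieces $Z_k = \{x_{k-1} = x_k\}$. The intersections of the $Z_k$ are the varieties $\overline X(\bv)$ for the subwords $\bv$ of $\bw$. Up to isomorphism, $X(\bw)$ only depends on the positive braid defined by $\bw$, and it is the classical variety $X(w)$ when $\bw$ is a reduced expression of $w \in W$. We refer to \cite{DMR} for these facts.

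The group $G^F$ and the endomorphism $F^\delta$ act on all these varieties. If $M$ is one of their cohomology groups, we write $M_j$ for the sum of the generalized eigenspaces of $F^\delta$ whose eigenvalues have absolute value $q^{\delta j/2}$. We call it the \textit{part of weight $j$}.

Suppose that the root system is irreducible, so that $\delta \leq 3$. Let $\tau$ be the identity if $\delta \leq 2$, and a diagram automorphism of order two if $\delta = 3$. In all cases $\tau\phi\tau^{-1} = \phi^{-1}$. We define
\begin{equation*}
    \bw^* \coloneqq (\tau(s_n),\ldots,\tau(s_1)), \qquad w^* \coloneqq \tau(w^{-1}) \quad (w \in W).
\end{equation*}

\begin{lemma}\label{lem:conjugate}
    For every $w \in W$, the elements $w\phi$ and $w^*\phi$ are conjugate under $W$.
\end{lemma}

\begin{proof}
The group $\widetilde W = W \rtimes \langle\phi,\tau\rangle$ is isomorphic to $W$, to $W \times \mathbb Z/2\mathbb Z$, or to a Weyl group of type $B$ or $F_4$. Hence each of its elements is conjugate to its inverse. Since $w^*\phi = \tau(\phi w)^{-1}\tau^{-1}$, there is $g \in \widetilde W$ with $g(w\phi)g^{-1} = w^*\phi$. The image of $g$ in $\langle\phi,\tau\rangle$ commutes with $\phi$, so it is a power of $\phi$. After multiplying $g$ on the right by a power of $w\phi$, we may assume that $g \in W$.
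\end{proof}

\subsection{Unipotent representations}\label{subsec:unipotent}

Let $R_w = \sum_i (-1)^i H^i_c(X(w))$. This virtual character is self-dual and only depends on the $W$-conjugacy class of $w\phi$. The unipotent representations are the constituents of the $R_w$. We write $\rho^\vee$ for the contragredient of $\rho$, and we shall use the following standard facts.

\begin{enumerate}
    \item[(U1)] Let $D_G = \sum_I (-1)^{|I/\phi|} R_{L_I}^G \circ {}^*R_{L_I}^G$, where $I$ runs over the $\phi$-stable subsets of $S$. This is an isometric involution commuting with $\rho \mapsto \rho^\vee$, and $D_GR_w = (-1)^{\ell(w)}R_w$. For an irreducible $\rho$, we denote by $\AC\rho$ the irreducible representation $\pm D_G\rho$. It lies in the same Harish-Chandra series as $\rho$. See \cite{GM} Section 3.4.
    \item[(U2)] If $\rho$ is unipotent, the eigenvalues of $F^\delta$ on the $\rho$-isotypic parts of all the groups $H^i_c(X(\bw))$ and $H^i(\overline X(\bw))$ lie in one class $\omega_\rho \in \Lambda^\times/q^{\delta\mathbb Z}$. It only depends on the Harish-Chandra series of $\rho$. See \cite{Lu78} Section 3 and \cite{DMR} Section 3.3. Poincar\'e duality gives $\omega_{\rho^\vee} = \omega_\rho^{-1}$.
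    \item[(U3)] Assume that the root system is irreducible. Let $\rho,\rho'$ be unipotent, with $\omega_\rho = \omega_{\rho'}$ and $\langle\rho,R_w\rangle = \langle\rho',R_w\rangle$ for all $w$. Then $\rho = \rho'$, except possibly if $G$ has type $E_7$ or $E_8$ and both lie in the principal series. See \cite{DM} Section 6 and \cite{GM} Theorem 4.5.11.
    \item[(U4)] Assume that $G$ is split. Let $\mathcal H = \End_{G^F}(\Lambda[\mathcal B^F])$ be the Hecke algebra, with its standard generators $h_s$ satisfying $(h_s-q)(h_s+1) = 0$. Unipotent principal series representations are self-dual, and correspond to simple $\mathcal H$-modules. Under this correspondence, $\AC$ is the twist by the involution $h_s \mapsto q-1-h_s$. See \cite{Ka}.
\end{enumerate}

If $M = \bigoplus_\rho \rho \otimes M_\rho$ is a representation of $G^F$ with a commuting action of $F^\delta$, we put $\AC M \coloneqq \bigoplus_\rho \AC\rho \otimes M_\rho$, with $F^\delta$ acting on the spaces $M_\rho$.

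\subsection{The main theorem}

\begin{theorem}\label{thm:main}
    Assume that the root system of $G$ is irreducible, and let $\bw$ be a word of length $n$ in $S$. Then $F^\delta$ acts semisimply on $H^*_c(X(\bw))$, and for all $i$ and $j$ there is an isomorphism of $G^F \times \langle F^\delta\rangle$-modules
    \begin{equation*}
        \AC\bigl(H^i_c(X(\bw))_j\bigr) \simeq H^{n+j-i}(X(\bw^*))_j.
    \end{equation*}
    Moreover $D_G\rho = (-1)^j\AC\rho$ for every constituent $\rho$ of $H^i_c(X(\bw))_j$.
\end{theorem}

Let us spell out the statement in terms of compact supports only. Write $h^{i,j}(\bw,\rho)$ for the multiplicity of $\rho$ in $H^i_c(X(\bw))_j$. By Poincar\'e duality, the theorem gives
\begin{equation}\label{eq:numerical}
    h^{i,j}(\bw,\rho) = h^{n+i-j,\,2n-j}(\bw^*,\AC\rho^\vee).
\end{equation}
Summing over $i$ and $j$ with signs, we get back the identity $D_GR_w = (-1)^{\ell(w)}R_w$.

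\begin{remark}\label{rem:coxeter}
    Let $w$ be a Coxeter element, of length $n$. Suppose that $\rho$ occurs in $H^i_c(X(w))$ and that its cuspidal support has relative corank $d$. By \cite{Lu76}, its weight is $j = 2i-n-d$, so that $n+j-i = i-d$. The derived Alvis-Curtis functor sends $\rho$ to $\AC\rho[d]$. Thus Theorem \ref{thm:main} agrees with \cite{Mu} in this case.
\end{remark}

\begin{remark}\label{rem:twist}
    Let $\bw$ be the full twist, of length $n = 2N$. Let $a_\rho$ and $A_\rho$ be the valuation and the degree of the degree polynomial of $\rho$. By \cite{BM, BDR}, a principal series representation $\rho$ occurs in $H^i_c(X(\bw))$ exactly for $i = 4N-2A_\rho$, with weight $j = 4N-2a_\rho-2A_\rho$. Since $A_{\AC\rho} = N-a_\rho$, the representation $\AC\rho$ occurs in ordinary cohomology in degree $2N-2a_\rho = n+j-i$, as predicted. The two degrees differ by $2N-2(A_\rho-a_\rho)$. This is not constant on the principal series, already for $\mathrm{GL}_3$. Hence the derived Alvis-Curtis functor does not send $R\Gamma_c$ to a shift of $R\Gamma$.
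\end{remark}

The varieties, the unipotent representations and $\AC$ are unchanged when $G$ is replaced by its adjoint quotient. We therefore assume from now on that $G$ is simple and adjoint. Sections \ref{sec:traces} and \ref{sec:realizations} apply equally to the standard Levi subgroups of a split such group, with $\phi = \tau = 1$. We will use this once, in Lemma \ref{lem:principal}.

\section{Twisted traces of Soergel bimodules}\label{sec:traces}

\subsection{Twisted traces}

Let $\mathcal A$ be a $\Lambda$-linear additive monoidal category, whose product is written by juxtaposition. Let $\sigma$ be a monoidal autoequivalence of $\mathcal A$.

\begin{definition}
    A \textit{$\sigma$-trace} on $\mathcal A$ is a linear functor $L$ together with natural isomorphisms $c_{A,M}: L(AM) \xrightarrow{\sim} L(M\sigma(A))$ such that
    \begin{equation}\label{eq:cocycle}
        c_{\one,M} = \mathrm{id}, \qquad c_{AA',M} = c_{A',M\sigma(A)} \circ c_{A,A'M}.
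    \end{equation}
\end{definition}

There is a universal $\sigma$-trace $\mathcal A \to \hTr(\mathcal A,\sigma)$. Its target has the same objects as $\mathcal A$, and is obtained by adjoining the isomorphisms $c_{A,M}$ subject to naturality and to \eqref{eq:cocycle}. If the objects of $\mathcal A$ have duals, this is the twisted horizontal trace of \cite{BPW}, whose morphism spaces are the coends
\begin{equation}\label{eq:coend}
    \Hom_{\hTr(\mathcal A,\sigma)}(M,M') = \int^{Z \in \mathcal A} \Hom_{\mathcal A}(M\sigma(Z),ZM').
\end{equation}

\subsection{Bott-Samelson bimodules}

Let $V = X^*(T) \otimes \Lambda$ and $\mathcal O = \mathrm{Sym}(V)$, with $V$ in degree two. The automorphisms $\phi$ and $\tau$ act on $V$ by permuting the simple roots. For a word $\bv = (s_1,\ldots,s_m)$, put
\begin{equation*}
    M_\bv \coloneqq \mathcal O \otimes_{\mathcal O^{s_1}} \mathcal O \otimes \cdots \otimes_{\mathcal O^{s_m}} \mathcal O,
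\end{equation*}
graded so that $1 \otimes \cdots \otimes 1$ has degree zero. Let $\mathcal S$ be the category of finite direct sums of the $M_\bv$, with all homomorphisms of $\mathcal O$-bimodules. It is monoidal under $\otimes_{\mathcal O}$ and its objects have duals. Its morphism spaces are graded, concentrated in even degrees, and finitely generated over $\mathcal O^W$.

Let $C_s$ be the complex $M_s \to \mathcal O$ given by multiplication, placed in degrees $0$ and $1$. For $\bw = (s_1,\ldots,s_n)$, the \textit{Rouquier complex} is $C_\bw \coloneqq C_{s_1} \cdots C_{s_n}$. Its term in degree $a$ is the sum of the $M_\bv$ over the subwords obtained by deleting $a$ letters. Its differentials are homogeneous of degree zero.

For $t \in \{q,q^{-1}\}$, the automorphism $t\phi$ of $V$ induces a monoidal automorphism $\sigma_t$ of $\mathcal S$, sending $M_\bv$ to $M_{\phi(\bv)}$. We put
\begin{equation*}
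    \mathcal T_t \coloneqq \hTr(\mathcal S,\sigma_t).
\end{equation*}
The morphism spaces of $\mathcal T_t$ are graded in even degrees, the $c_{A,M}$ having degree zero. The functor $\sigma_t^\delta$ fixes all objects and multiplies morphisms of degree $2k$ by $t^{\delta k}$. We can therefore define an automorphism of each object $M$ of $\mathcal T_t$ by
\begin{equation*}
    \ff \coloneqq c_{\sigma_t^{\delta-1}(M),\one} \circ \cdots \circ c_{M,\one}.
\end{equation*}
It is the identity for $M = \one$. By \eqref{eq:cocycle} it commutes with the $c_{A,M}$. Together with naturality, this gives
\begin{equation}\label{eq:f-commutes}
    \ff \circ g = t^{\delta k}\, g \circ \ff
\end{equation}
for every morphism $g$ of degree $2k$ in $\mathcal T_t$.

Let $\mathfrak m \subset \mathcal O^W$ be the ideal of elements of positive degree. Let $\widehat{\mathcal S}$ be obtained from $\mathcal S$ by completing the morphism spaces $\mathfrak m$-adically.

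\begin{lemma}\label{lem:completion}
    The ideal $\mathfrak m$ acts by zero on every $\sigma_t$-trace of $\mathcal S$ or $\widehat{\mathcal S}$. The natural functor $\mathcal T_t \to \hTr(\widehat{\mathcal S},\sigma_t)$ is an equivalence.
\end{lemma}

\begin{proof}
The ideal $\mathfrak m$ is spanned by eigenvectors $f$ of $\sigma_t$, and their eigenvalues $\epsilon$ are different from $1$ since $t$ is not a root of unity. The left and right actions of $f$ on an object $M$ agree. On the other hand, naturality of $c_{\one,M} = \mathrm{id}$ in the first variable shows that a trace identifies the left action of $f$ with the right action of $\epsilon f$. Hence $f$ acts by zero. Traces on $\mathcal S$ and on $\widehat{\mathcal S}$ thus factor through the quotients by the tensor ideal generated by $\mathfrak m$, and these two quotients coincide.
\end{proof}

For a bimodule $M$, let $M^*$ be obtained by exchanging the left and right actions and twisting both by $\tau$. Then $M_\bv^* = M_{\bv^*}$, $(AM)^* = M^*A^*$ and $C_\bw^* \simeq C_{\bw^*}$.

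\begin{lemma}\label{lem:reversal}
    The functor $M \mapsto M^*$ extends to an equivalence $\mathcal T_{q^{-1}} \xrightarrow{\sim} \mathcal T_q$, which sends $\ff$ to $\ff^{-1}$.
\end{lemma}

\begin{proof}
We have $\tau(q^{-1}\phi)\tau^{-1} = (q\phi)^{-1}$, hence $\sigma_{q^{-1}}(A)^* = \sigma_q^{-1}(A^*)$. If $(L,c)$ is a $\sigma_q$-trace, put $L^*(M) = L(M^*)$ and
\begin{equation*}
    c^*_{A,M} \coloneqq \bigl(c_{\sigma_q^{-1}(A^*),M^*}\bigr)^{-1}: L(M^*A^*) \xrightarrow{\sim} L(\sigma_q^{-1}(A^*)M^*).
\end{equation*}
This is an isomorphism $L^*(AM) \simeq L^*(M\sigma_{q^{-1}}(A))$. Inverting \eqref{eq:cocycle} for $c$ gives \eqref{eq:cocycle} for $c^*$, so that $L^*$ is a $\sigma_{q^{-1}}$-trace. The same construction goes in the other direction and is inverse to this one. The equivalence follows from the universal properties. Taking $M = \one$ in the formula gives the assertion on $\ff$.
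\end{proof}

\section{Two realizations}\label{sec:realizations}

\subsection{The categorical trace of Frobenius}

We consider two Hecke categories. The first one, $\mathcal D^{\mathrm{eq}}$, is the category of constructible complexes on $B\backslash G/B = G\backslash\mathcal B^2$. The second one, $\mathcal D^{\mathrm{mon}}$, is the category of constructible free-monodromic unipotent complexes on $U\backslash G/U$, introduced in \cite{BY}. Both are rigid monoidal under convolution, and $F_*$ is a monoidal autoequivalence of each.

Pull-back and push-forward along the horocycle correspondence define functors $\ch$ from these categories to complexes of $G^F$-modules. In the equivariant case,
\begin{equation*}
    \ch(K) = R\Gamma(\mathcal B,(\mathrm{id},F)^*K).
\end{equation*}
In both cases we normalize $\ch$ so that $\ch(\one) = \Lambda[\mathcal B^F]$. The universal homeomorphism $(x,y) \mapsto (y,F(x))$ gives isomorphisms
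\begin{equation}\label{eq:partial-frobenius}
    c_{K,K'}: \ch(K * K') \xrightarrow{\sim} \ch(K' * F_*K).
\end{equation}
In particular, $c_{K,\one}$ is the inverse of the pull-back by $F$.

\begin{theorem}[Eteve, Zhu, Gaitsgory-Rozenblyum-Varshavsky]\label{thm:trace}
    Let $\mathcal D$ be $\mathcal D^{\mathrm{eq}}$ or $\mathcal D^{\mathrm{mon}}$. The functor $\ch$, with its cyclic structure \eqref{eq:partial-frobenius}, identifies the categorical trace of $F_*$ on $\Ind\mathcal D$ with the derived category of unipotent representations of $G^F$.
\end{theorem}

For the monodromic case, see \cite{E1} Theorem 6.1.1 and \cite{E3} Section 1.1, as well as \cite{Zhu, GRV}. For the equivariant case, see \cite{Zhu} Proposition 8.57 and \cite{Re} Section 1.2. The latter case is stated there for the category of ind-constructible sheaves, which is the ideal of $\Ind\mathcal D^{\mathrm{eq}}$ on which $\mathfrak m \subset H^*(BG)$ acts locally nilpotently. This makes no difference. Indeed, the quotient by this ideal has a finite filtration by ideals, such that some $F$-eigenvector of $\mathfrak m$ acts invertibly on each graded piece. This element acts by zero on the trace, as in Lemma \ref{lem:completion}. Thus these pieces have zero trace, and traces are additive along such filtrations \cite{Re}.

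We use Theorem \ref{thm:trace} through the description of morphisms in the trace of a rigid category as a derived coend, see for instance \cite{GHW, Zhu}. Let $\mathcal P \subset \mathcal D$ be a full monoidal subcategory, stable under $F_*$ and under duals up to shift, which generates $\mathcal D$ under shifts, cones and direct summands. For $K,K' \in \mathcal P$, the complex $R\Hom_{G^F}(\ch K,\ch K')$ is the realization of the bar construction whose term of simplicial degree $a$ is
\begin{equation*}
    \bigoplus_{Z_0,\ldots,Z_a \in \mathcal P} \Bigl(\bigotimes_{k=1}^a R\Hom(Z_{k-1},Z_k)\Bigr) \otimes R\Hom(K * F_*Z_a,Z_0 * K').
\end{equation*}
Write $b$ for the cohomological degree in these terms. We get a convergent spectral sequence
\begin{equation}\label{eq:bar}
    E^1_{a,b} \Longrightarrow \Hom_{G^F}(\ch K,\ch K'[b-a]), \qquad d^r: E^r_{a,b} \to E^r_{a-r,b-r+1}.
\end{equation}
Let $H^*\mathcal P$ be the category with the same objects as $\mathcal P$ and with morphisms of all degrees. By \eqref{eq:coend}, the space $\bigoplus_b E^2_{0,b}$ is the space of morphisms from $K$ to $K'$ in $\hTr(H^*\mathcal P,F_*)$. The edge map is the one induced by $\ch$.

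\subsection{The equivariant realization}

For a word $\bv$, let $K_\bv \in \mathcal D^{\mathrm{eq}}$ be the direct image of the constant sheaf of the Bott-Samelson variety of $\bv$ over $\mathcal B^2$. These objects generate $\mathcal D^{\mathrm{eq}}$, and we let $\mathcal P$ consist of their finite direct sums. Equivariant cohomology gives a monoidal equivalence $H^*\mathcal P \simeq \mathcal S$ sending $K_\bv$ to $M_\bv$, see \cite{BY} Section 3. Since $F^*$ acts on $V = H^2(BT)$ by $q\phi^{-1}$, the inverse functor $F_*$ corresponds to $\sigma_{q^{-1}}$. Thus $H^*\circ\ch$ is a $\sigma_{q^{-1}}$-trace, and it defines a graded functor $\Phi$ on $\mathcal T_{q^{-1}}$ with
\begin{equation*}
    \Phi(M_\bv) = H^*(\overline X(\bv)), \qquad \Phi(\ff) = F^{-\delta}.
\end{equation*}

\begin{proposition}\label{prop:equivariant}
    The functor $\Phi$ from $\mathcal T_{q^{-1}}$ to (ungraded) representations of $G^F$ is fully faithful. For every word $\bw$ and all $a,j$, there is an isomorphism of $G^F$-modules
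    \begin{equation*}
        H^{a+j}_c(X(\bw))_j \simeq H^a(\Phi(C_\bw))_j
    \end{equation*}
    under which $F^\delta$ corresponds to $\ff^{-1}$.
\end{proposition}

\begin{proof}
We use weights, in the spirit of \cite{Re}. The automorphism $F_*^\delta$ fixes the objects of $\mathcal P$ and acts on the spectral sequence \eqref{eq:bar}. On $E^1_{a,b}$ it is the scalar $q^{-\delta b/2}$. As $d^r$ changes $b$ for $r \geq 2$, the spectral sequence degenerates at $E^2$. On the abutment, the action is conjugation by $F^{-\delta}$. The varieties $\overline X(\bv)$ are smooth and projective, so by Deligne's theorem \cite{De} its eigenvalues in degree $k$ have absolute value $q^{-\delta k/2}$. Since $E^2_{a,b}$ is a subquotient of the abutment in degree $b-a$, it vanishes for $a > 0$. The edge map is therefore bijective, which is the first assertion.

The extension by zero of the constant sheaf of $X(\bw)$ is resolved by the constant sheaves of the closed strata of $\overline X(\bw)$. The resulting spectral sequence has first page $\bigoplus_\bv H^j(\overline X(\bv))$, the sum being over the subwords with $a$ letters deleted, and it converges to $H^{a+j}_c(X(\bw))$. Its first differential is the alternating sum of the restriction maps. These are the images under $\Phi$ of the multiplication maps $M_s \to \mathcal O$, so the first page is the complex $\Phi(C_\bw)$. The row $j$ is pure of weight $j$. Hence the spectral sequence degenerates at the second page and its row $j$ gives the part of weight $j$ of the abutment.
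\end{proof}

\subsection{The monodromic realization}

Let $\Xi_s$ and $\Delta_s$ be the free-monodromic tilting and standard sheaves attached to $s \in S$. For a word $\bv$, let $\Xi_\bv$ and $\Delta_\bv$ be the corresponding convolution products. We recall their properties.

\begin{enumerate}
    \item[(M1)] The $\Xi_\bv$ generate $\mathcal D^{\mathrm{mon}}$ and have no morphisms of nonzero degree. Their direct sums form a monoidal category equivalent to the completed category of Bott-Samelson bimodules for $V^\vee = X_*(T) \otimes \Lambda$. The equivalence is compatible with Frobenius: $F_*$ corresponds to the automorphism $q\phi$ of $V^\vee$, by which $F$ acts on the tame fundamental group of $T$. The object $\Delta_s$ is invertible and is represented by the complex $C_s$. See \cite{BY} Section 4, \cite{BR}, and \cite{E3} Section 1.1.
    \item[(M2)] The complexes $\ch(\Xi_\bv)$ are concentrated in degree zero. If $\bw$ has length $n$, then $\ch(\Delta_\bw) \simeq R\Gamma_c(X(\bw))[n]$. This isomorphism is compatible with $F^\delta$ for a Weil structure $\beta: F_*^\delta\Delta_\bw \xrightarrow{\sim} \Delta_\bw$. See \cite{E1, E2}.
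\end{enumerate}

Fix an isomorphism $V^\vee \simeq V$ compatible with $W$, $\phi$ and $\tau$. The category in (M1) then becomes $\widehat{\mathcal S}$, and $F_*$ becomes $\sigma_q$. By Lemma \ref{lem:completion}, $\ch$ defines a functor $\Psi$ on $\mathcal T_q$ with $\Psi(M_\bv) = H^0(\ch\Xi_\bv)$.

\begin{proposition}\label{prop:monodromic}
    The functor $\Psi$ from $\mathcal T_q$ to representations of $G^F$ is fully faithful, and the operators $\Psi(\ff)$ are semisimple. For every word $\bw$ of length $n$ and every $a$, there is an isomorphism of $G^F$-modules
    \begin{equation*}
        H^{n+a}_c(X(\bw)) \simeq H^a(\Psi(C_\bw))
    \end{equation*}
    under which $F^\delta$ corresponds to $q^{\delta n}\ff^{-1}$.
\end{proposition}

\begin{proof}
Take for $\mathcal P$ the direct sums of the $\Xi_\bv$. By (M1), the spectral sequence \eqref{eq:bar} is concentrated in the row $b = 0$. Its abutment in degree zero is thus $E^2_{0,0}$. By (M2) and Lemma \ref{lem:completion}, this means that $\Psi$ is fully faithful.

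By \eqref{eq:f-commutes}, the unipotent part of $\Psi(\ff)$ commutes with $\Psi(g)$ for every homogeneous $g$. Since $\Psi$ is full, it commutes with all $G^F$-endomorphisms. It also commutes with $G^F$, so it is a scalar on each isotypic component. It is therefore the identity.

By (M1), $\Delta_\bw$ is represented by $C_\bw$, and (M2) gives the isomorphism of $G^F$-modules. It remains to compare the Frobenius actions. The differentials of $C_\bw$ have degree zero, so $\sigma_q^\delta(C_\bw) = C_\bw$. This is a second Weil structure $\beta_0$ on $\Delta_\bw$, and the Frobenius operator attached to it is $\ff^{-1}$. Since $\Delta_\bw$ is invertible, its endomorphism ring is the completion $\widehat{\mathcal O}$, and $\beta = u\beta_0$ for a unit $u \in \widehat{\mathcal O}$. As $\sigma_q^\delta$ acts by $q^{\delta k} \neq 1$ in degree $2k > 0$, successive approximation gives
\begin{equation*}
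    u = u_0\, x\, \sigma_q^\delta(x)^{-1} \qquad \text{with } u_0 \in \Lambda^\times \text{ and } x \in \widehat{\mathcal O}^\times.
\end{equation*}
Hence $(\Delta_\bw,\beta) \simeq (\Delta_\bw,u_0\beta_0)$. We can thus choose the isomorphism so that $F^\delta$ corresponds to $\kappa\,\ff^{-1}$, for a scalar $\kappa$ independent of $a$.

To compute $\kappa$, take $a = n$. The last term of $C_\bw$ is $\one$, on which $\ff$ is the identity. Therefore $F^\delta$ acts on $H^{2n}_c(X(\bw))$ by $\kappa$. It acts on the sum of the fundamental classes of the components by $q^{\delta n}$, so that $\kappa = q^{\delta n}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Comparison of the realizations}

Let $\Psi^*$ be the composite of $\Psi$ with the equivalence of Lemma \ref{lem:reversal}. We now have two fully faithful functors $\Phi$ and $\Psi^*$ on the same category $\mathcal T_{q^{-1}}$, with values in sums of unipotent representations. Every unipotent representation occurs in some $H^i_c(X(w))$, hence in the image of each functor by Propositions \ref{prop:equivariant} and \ref{prop:monodromic}. Both functors therefore identify the idempotent completion of $\mathcal T_{q^{-1}}$ with the category of finite sums of unipotent representations.

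It follows that there is a permutation $\rho \mapsto \rho^\dagger$ of the irreducible unipotent representations, together with isomorphisms
\begin{equation}\label{eq:dagger}
    \Hom_{G^F}(\rho,\Phi(M)) \simeq \Hom_{G^F}(\rho^\dagger,\Psi(M^*))
\end{equation}
which are natural in $M \in \mathcal T_{q^{-1}}$. By Lemma \ref{lem:reversal}, they transform $\ff$ into $\ff^{-1}$.

\begin{proposition}\label{prop:dagger}
    Let $\bw$ be a word of length $n$. For all $i$ and $j$, there is an isomorphism
    \begin{equation*}
        \Hom_{G^F}\bigl(\rho,H^i_c(X(\bw))_j\bigr) \simeq \Hom_{G^F}\bigl(\rho^\dagger,H^{n+i-j}_c(X(\bw^*))_{2n-j}\bigr)
    \end{equation*}
    which transforms $F^\delta$ into $q^{\delta n}F^{-\delta}$. The parity of the integers $j$ for which these spaces are nonzero only depends on $\rho$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:dagger} to the complex $C_\bw$ and take cohomology in degree $a = i-j$. On the left, Proposition \ref{prop:equivariant} identifies the part on which $\ff^{-1}$ has weight $j$ with the multiplicity space of $\rho$ in $H^i_c(X(\bw))_j$. The operator $F^\delta = \ff^{-1}$ on the left becomes $\ff$ on the right. By Proposition \ref{prop:monodromic}, the right hand side is the multiplicity space of $\rho^\dagger$ in $H^{n+a}_c(X(\bw^*))$, on which $\ff = q^{\delta n}F^{-\delta}$. This proves the first assertion.

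The morphisms of $\mathcal T_{q^{-1}}$ have even degree and $\Phi$ is full. Hence there is no nonzero $G^F$-homomorphism from $H^j(\overline X(\bv))$ to $H^{j'}(\overline X(\bv'))$ when $j-j'$ is odd. The second assertion follows.
\end{proof}

We write $\varepsilon_\rho = (-1)^j$ for the resulting sign. It remains to identify $\rho^\dagger$.

\subsection{The principal series}

\begin{lemma}\label{lem:principal}
    Assume that $G$ is split. If $\rho$ lies in the principal series, then $\rho^\dagger = \AC\rho$.
\end{lemma}

\begin{proof}
We have $\Phi(\one) = \Psi^*(\one) = \Lambda[\mathcal B^F]$. By full faithfulness, there is an automorphism $\alpha$ of $\mathcal H$ such that $\alpha(\Phi(g)) = \Psi^*(g)$ for every endomorphism $g$ of $\one$ in $\mathcal T_{q^{-1}}$. By \eqref{eq:dagger}, the $\mathcal H$-modules attached to $\rho$ and $\rho^\dagger$ differ by the twist by $\alpha$. In view of (U4), it is enough to show that $\alpha(h_s) = q-1-h_s$ for each $s \in S$.

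Let $P$ be the standard minimal parabolic attached to $s$ and let $L$ be its standard Levi subgroup. Let $\mathcal S_s \subset \mathcal S$ be the full subcategory given by the words in the single letter $s$. It is stable under $M \mapsto M^*$. In both realizations, the corresponding sheaves are those attached to $L$, viewed as sheaves supported on pairs of flags with the same image in $G/P$. For such a sheaf $K$, the complex $\ch(K)$ is a direct sum indexed by $(G/P)^F$. Morphisms and the isomorphisms \eqref{eq:partial-frobenius} preserve this decomposition. In other words, the restrictions of the traces $\Phi$ and $\Psi$ to $\mathcal S_s$ are obtained by Harish-Chandra induction from the traces $\Phi_L$ and $\Psi_L$ for $L$.

The unipotent representations of $L^F$ are the trivial representation $1$ and the Steinberg representation $\mathrm{St}$, and $\Phi_L(\one) = \Psi_L(\one) = 1 \oplus \mathrm{St}$. The representation $\Phi_L(M_s) = H^*(\mathbb P^1)$ is a multiple of $1$. On the other hand, Proposition \ref{prop:monodromic} for $L$ gives an exact sequence
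\begin{equation*}
    0 \to H^1_c(X_L(s)) \to \Psi_L(M_s) \to \Psi_L(\one) \to H^2_c(X_L(s)) \to 0.
\end{equation*}
Here $X_L(s) = \mathbb P^1 \setminus \mathbb P^1(\mathbb F_q)$, so that the outer terms are $\mathrm{St}$ and $1$. Thus $\Psi_L(M_s)$ is a nonzero multiple of $\mathrm{St}$.

Since $\Phi_L$ is fully faithful, the object $\one$ of $\hTr(\mathcal S_s,\sigma_{q^{-1}})$ has two primitive idempotents, and exactly one of them, say $e$, factors through $M_s$. Then $\Phi_L(e)$ is the projection onto $1$, whereas $\Psi_L^*(e)$ is the projection onto $\mathrm{St}$. After induction, we obtain
\begin{equation*}
    \Phi(e) = \frac{1+h_s}{1+q}, \qquad \Psi^*(e) = 1-\frac{1+h_s}{1+q}.
\end{equation*}
This gives $\alpha(h_s) = q-1-h_s$.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:identification}
    For every unipotent $\rho$, we have $\rho^\dagger = \AC\rho^\vee$ and $D_G\rho = \varepsilon_\rho\AC\rho$.
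\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:dagger} to a reduced expression of $w \in W$ and take Euler characteristics. Since $(-1)^i = \varepsilon_\rho(-1)^n(-1)^{n+i-j}$, and since $R_{w^*} = R_w$ by Lemma \ref{lem:conjugate}, we get
\begin{equation*}
    \langle\rho^\dagger,R_w\rangle = \varepsilon_\rho(-1)^{\ell(w)}\langle\rho,R_w\rangle = \langle\varepsilon_\rho D_G\rho^\vee,R_w\rangle.
\end{equation*}
The second equality uses (U1) and the self-duality of $R_w$. The degree of a unipotent character $\chi$ is $|W|^{-1}\sum_w\langle\chi,R_w\rangle R_w(1)$, see \cite{DL} Section 7. Hence $\varepsilon_\rho D_G\rho^\vee$ has the same degree as $\rho^\dagger$, which is positive. This proves that $\varepsilon_\rho D_G\rho = \AC\rho$, and that $\rho^\dagger$ and $\AC\rho^\vee$ have the same multiplicity in every $R_w$.

Proposition \ref{prop:dagger} also shows that $\omega_{\rho^\dagger} = \omega_\rho^{-1}$. By (U1) and (U2), this is the class attached to $\AC\rho^\vee$. We conclude by (U3), unless $G$ has type $E_7$ or $E_8$ and $\rho$ lies in the principal series. In that case $G$ is split and $\rho$ is self-dual, so that Lemma \ref{lem:principal} applies.
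\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The semisimplicity of $F^\delta$ follows from Proposition \ref{prop:monodromic}, and the assertion on signs from Proposition \ref{prop:identification}. The variety $X(\bw^*)$ is smooth of dimension $n$. Poincar\'e duality gives a perfect pairing between
\begin{equation*}
    \Hom_{G^F}\bigl(\AC\rho^\vee,H^{n+i-j}_c(X(\bw^*))_{2n-j}\bigr) \quad \text{and} \quad \Hom_{G^F}\bigl(\AC\rho,H^{n+j-i}(X(\bw^*))_j\bigr),
\end{equation*}
under which the eigenvalue $q^{\delta n}\lambda^{-1}$ of $F^\delta$ is paired with the eigenvalue $\lambda$. By Propositions \ref{prop:dagger} and \ref{prop:identification}, the second space therefore has the same eigenvalues, with multiplicities, as $\Hom_{G^F}(\rho,H^i_c(X(\bw))_j)$. Both are semisimple $F^\delta$-modules, hence they are isomorphic. Summing over $\rho$ concludes the proof.
\end{proof}

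\section{Applications}\label{sec:applications}

\subsection{Middle cohomology and purity}

\begin{corollary}\label{cor:middle}
    For every word $\bw$ of length $n$ and every $j$, we have
    \begin{equation*}
        H^n(X(\bw^*))_j \simeq \AC\,\mathrm{Ker}\Bigl(H^j(\overline X(\bw)) \to \bigoplus_{k=1}^n H^j(Z_k)\Bigr).
    \end{equation*}
    A unipotent representation $\rho$ occurs in $H^*(X(\bw^*))$ only in the middle degree if and only if the $\AC\rho$-isotypic part of $H^i_c(X(\bw))$ is pure of weight $i$ for all $i$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:equivariant} with $a = 0$, the kernel is $H^j_c(X(\bw))_j$. Both assertions follow from Theorem \ref{thm:main}, as $n+j-i = n$ if and only if $i = j$.
\end{proof}

In particular, for a cuspidal $\rho$ we have $\AC\rho = \rho$, and concentration in the middle degree for $\bw^*$ is equivalent to purity for $\bw$.

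\subsection{A bound on weights}

\begin{corollary}\label{cor:weights}
    Let $w \in W$. If a unipotent representation $\rho$ occurs in $H^i_c(X(w))_j$, then $i-a_\rho \leq j \leq i$.
\end{corollary}

\begin{proof}
The upper bound follows from \cite{De}. For the lower bound, we first recall a bound on degrees. By Lusztig's computation of intersection cohomology and his estimates for characters of Hecke algebras, see \cite{Lu84} Theorem 3.8 and Chapters 5 and 6, a unipotent representation $\chi$ does not occur in the intersection cohomology of the closure of $X(y)$ in degrees greater than $\ell(y)+a_{\AC\chi}$. For $x \in W$, the extension by zero of $\Lambda[\ell(x)]$ from $X(x)$ to $\mathcal B$ is perverse, and its composition factors are the intersection complexes of closures of varieties $X(y)$. Indeed, this is the case for Schubert cells, and the graph of $F$ is transversal to the $G$-orbits in $\mathcal B^2$. It follows that $\chi$ does not occur in $H^k_c(X(x))$ for $k > \ell(x)+a_{\AC\chi}$.

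By \eqref{eq:numerical}, the representation $\chi = \AC\rho^\vee$ occurs in $H^{\ell(w)+i-j}_c(X(w^*))$. Therefore $i-j \leq a_{\AC\chi} = a_\rho$.
\end{proof}

For example, if $a_\rho = 1$ then $\rho$ can only occur in $H^i_c(X(w))$ with weight $i$ or $i-1$. By the last assertion of Theorem \ref{thm:main}, its weight is then determined by $i$.

\subsection{Self-duality}

\begin{corollary}\label{cor:self-dual}
    Suppose that $\bw\phi$ and $\bw^*\phi$ are conjugate under the braid group of $W$. Then
    \begin{equation*}
        \AC\bigl(H^i_c(X(\bw))_j\bigr) \simeq H^{n+j-i}(X(\bw))_j
    \end{equation*}
    for all $i$ and $j$. This applies when $\bw$ is a reduced expression of an element of minimal length in its $\phi$-conjugacy class.
\end{corollary}

\begin{proof}
The invariance of cohomology under conjugation is proved in \cite{BDR}. We recall the argument in order to keep track of weights. Rouquier complexes are invertible and satisfy the braid relations in the graded homotopy category \cite{Ro}. As $\Phi$ is a trace, the graded complexes $\Phi(C_\bw)$ and $\Phi(C_{\bw^*})$ are homotopy equivalent. By Proposition \ref{prop:equivariant}, the $G^F$-modules $H^i_c(X(\bw))_j$ and $H^i_c(X(\bw^*))_j$ are isomorphic. By (U2) and semisimplicity, the action of $F^\delta$ on them is determined by the action of $G^F$ and by $j$. The first assertion now follows from Theorem \ref{thm:main} and Poincar\'e duality.

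If $w$ has minimal length in its class, then $w^*$ has the same length and lies in the same class by Lemma \ref{lem:conjugate}. Two such elements are strongly conjugate by \cite{HN}, so that their positive lifts are $\phi$-conjugate in the braid group.
\end{proof}

In general, Theorem \ref{thm:main} shows that the conclusion of Corollary \ref{cor:self-dual} is equivalent to the existence of isomorphisms $H^i_c(X(\bw))_j \simeq H^i_c(X(\bw^*))_j$ for all $i$ and $j$. We do not know whether these exist for every word and every $q$.

\begin{thebibliography}{99}

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{BPW} A. Beliakova, K. Putyra and S. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. \textbf{215} (2019).

\bibitem{BR} R. Bezrukavnikov and S. Riche, \emph{A topological approach to Soergel theory}, in Representation theory and algebraic geometry, Birkh\"auser, 2022.

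\bibitem{BY} R. Bezrukavnikov and Z. Yun, \emph{On Koszul duality for Kac-Moody groups}, Represent. Theory \textbf{17} (2013).

\bibitem{BDR} C. Bonnaf\'e, O. Dudas and R. Rouquier, \emph{Translation by the full twist and Deligne-Lusztig varieties}, arXiv:1810.09403.

\bibitem{BM} M. Brou\'e and J. Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne-Lusztig associ\'ees}, in Finite reductive groups, Progr. Math. 141, Birkh\"auser, 1997.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem{DM} F. Digne and J. Michel, \emph{On Lusztig's parametrization of characters of finite groups of Lie type}, Ast\'erisque \textbf{181--182} (1990).

\bibitem{DMR} F. Digne, J. Michel and R. Rouquier, \emph{Cohomologie des vari\'et\'es de Deligne-Lusztig}, Adv. Math. \textbf{209} (2007).

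\bibitem{DuMa} O. Dudas and G. Malle, \emph{A positivity conjecture for the Alvis-Curtis dual of the intersection cohomology of a Deligne-Lusztig variety}, arXiv:1402.3431.

\bibitem{E1} A. Eteve, \emph{Free monodromic Hecke categories and their categorical traces}, arXiv:2412.13323.

\bibitem{E2} A. Eteve, \emph{Tilting representations of finite groups of Lie type}, arXiv:2412.13326.

\bibitem{E3} A. Eteve, \emph{Generic unipotent representations of finite reductive groups}, arXiv:2611.16014.

\bibitem{E4} A. Eteve, \emph{On the Brou\'e-Digne-Michel conjectures: disjointness of the cohomology groups}, arXiv:2611.16017.

\bibitem{GRV} D. Gaitsgory, N. Rozenblyum and Y. Varshavsky, \emph{Applications of (higher) categorical trace II: Deligne-Lusztig theory}, arXiv:2603.26957.

\bibitem{GL} P. Galashin and T. Lam, \emph{Positroids, knots, and $q,t$-Catalan numbers}, Duke Math. J. \textbf{173} (2024).

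\bibitem{GM} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem{GHM} E. Gorsky, M. Hogancamp and A. Mellit, \emph{Tautological classes and symmetry in Khovanov-Rozansky homology}, arXiv:2103.01212.

\bibitem{GHW} E. Gorsky, M. Hogancamp and P. Wedrich, \emph{Derived traces of Soergel categories}, arXiv:2002.06110.

\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. \textbf{174} (2008).

\bibitem{HN} X. He and S. Nie, \emph{Minimal length elements of finite Coxeter groups}, Duke Math. J. \textbf{161} (2012).

\bibitem{Ka} S. Kato, \emph{Duality for representations of a Hecke algebra}, Proc. Amer. Math. Soc. \textbf{119} (1993).

\bibitem{Lu76} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976).

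\bibitem{Lu78} G. Lusztig, \emph{Representations of finite Chevalley groups}, CBMS Regional Conference Series 39, Amer. Math. Soc., 1978.

\bibitem{Lu84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem{Me} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem{Mu} J. Muller, \emph{Unipotent quotients in compactified Coxeter varieties}, arXiv:2610.15278.

\bibitem{Re} W. Reeves, \emph{Unipotent representations and the categorical trace of Frobenius}, arXiv:2609.39721.

\bibitem{Ro} R. Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006).

\bibitem{Zhu} X. Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
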